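\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}

\def\E{\mathbb{E}}
\def\P{\mathbf{P}}
\def\LIS{\mathrm{LIS}}
\def\pts{\mathcal{P}}
\def\F{\mathcal{F}}
\def\fs{\mathfrak{s}}
\def\Linv{\Lambda_{\mathrm{inv}}}

\title{A pinning transition for increasing subsequences\\ of conjugation-invariant random permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the longest increasing subsequence of a uniform permutation in a conjugacy class has a phase transition governed jointly by fixed points and $2$-cycles.
If the class has about $\alpha\sqrt n$ fixed points and a proportion $p$ of its elements lie in $2$-cycles, the length is asymptotic to $\Lambda(\alpha,p)\sqrt n$, and $\Lambda(\alpha,p)=2$ exactly when $\alpha$ is at most a threshold $\alpha_c(p)$.
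Our main result is that $cp\le\alpha_c(p)\le 1-c(1-p)$ for an absolute constant $c>0$.
Thus any positive proportion of $2$-cycles can hide order $\sqrt n$ fixed points, while the threshold $1$ found by Baik and Rains for involutions is attained only at $p=1$.
This proves a conjecture of Dubach and refutes its suggested refinement for every $p<1$.
\end{abstract}

\section{Introduction}

\subsection{Increasing subsequences in conjugacy classes}

A random permutation of $[n]:=\{1,\dots,n\}$ is \emph{conjugation-invariant} if its law is constant on conjugacy classes.
A class is specified by its \emph{cycle type} $t=(t_1,\dots,t_n)$, where $t_k$ counts the cycles of length $k$.
Every conjugation-invariant law is a mixture of uniform laws on classes, so we mostly work with a uniform permutation $\tau_n$ of a given type.
We study the maximal length $\LIS(\tau_n)$ of an increasing subsequence.

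For a uniform element of the symmetric group this length is asymptotic to $2\sqrt n$ \cite{LS77,VK77}.
In a conjugacy class, the fixed points form an increasing subsequence of their own, and they compete with the other points when $t_1$ has order $\sqrt n$.
Baik and Rains \cite{BR01} resolved this competition for involutions: if $t_1/\sqrt n\to\alpha$, then $\LIS(\tau_n)/\sqrt n$ tends to
\[
 \Linv(\alpha):=\begin{cases}2&\text{if }\alpha\le1,\\ \alpha+1/\alpha&\text{if }\alpha\ge1.\end{cases}
\]
Their method relies on the Robinson--Schensted bijection between involutions and tableaux.
Kammoun \cite{K18,K22} obtained the limit $2$ for classes with $o(\sqrt n)$ cycles.
For general classes, Dubach \cite{D24} placed the ratio asymptotically between $2$ and $\alpha+2\sqrt3$.
He conjectured that it tends to $2$ when $\alpha=0$, and suggested, more tentatively, that the limit might always be $\Linv(\alpha)$.

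We show that the answer involves a second parameter, the proportion $p$ of elements lying in $2$-cycles.

\begin{description}
\item[Law of large numbers.] The ratio $\LIS(\tau_n)/\sqrt n$ has a limit $\Lambda(\alpha,p)$, and $\Lambda(0,p)=2$ for all $p$. See Section~\ref{sec:resLLN}.
\item[Pinning transition.] The fixed points raise the limit above $2$ if and only if $\alpha>\alpha_c(p)$, and the threshold lies strictly between $0$ and $1$ whenever $p$ does. So $2$-cycles, which have no first-order effect on their own, shield against fixed points. This is our main result; see Section~\ref{sec:resPin}.
\item[Comparison with involutions.] For every $p<1$, the formula of Baik and Rains fails throughout the region $\alpha>\alpha_c(p)$. For large $\alpha$ it must be replaced by $\alpha+(2-p)/\alpha+O(\alpha^{-3})$. See Section~\ref{sec:resInv}.
\end{description}

\subsection{A geometric construction and its Poisson limit}
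\label{sec:geo}

A \emph{chain} is a set of points of the plane that can be listed so that both coordinates increase strictly.
For a finite set $S$, let $\LIS(S)$ be the maximal size of a chain in $S$.
Fix a permutation $\fs$ of type $t$, let $U_1,\dots,U_n$ be independent and uniform on $[0,1]$, and put
\[
 Z_i:=(U_i,U_{\fs(i)}),\qquad \pts:=\{Z_1,\dots,Z_n\}.
\]

\begin{lem}[{\cite[Lemma~1.3]{D24}}]\label{lem:geo}
The permutation that sends the horizontal rank of each point of $\pts$ to its vertical rank is uniform among permutations of type $t$.
In particular $\LIS(\tau_n)$ has the law of $\LIS(\pts)$.
\end{lem}

Magnify $\pts$ by a factor $\sqrt n$ and look near the diagonal.
Fixed points lie on the diagonal, $2$-cycles give pairs of mirror images, and the other points look independent.
Accordingly, for $\alpha\ge0$ and $p\in[0,1]$, let $\Pi\subset(0,\infty)^2$ be the union of three independent sets:
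\begin{itemize}
\item the points $(x,x)$, where $x$ runs over a Poisson process of rate $\alpha$;
\item a Poisson process of intensity $p$ on $\{x>y\}$, together with its mirror image in the diagonal;
\item a Poisson process of intensity $1-p$ on the whole quadrant.
\end{itemize}
On each side of the diagonal, $\Pi$ is a Poisson process of intensity $1$.
The parameter $p$ only sets the correlation between the two sides.
Define
\[
 f(x,y):=\LIS\big(\Pi\cap((0,x]\times(0,y])\big),\qquad L_T:=f(T,T),\qquad
 \Lambda(\alpha,p):=\lim_{T\to\infty}\frac{\E L_T}{T}.
\]
The limit exists by superadditivity (Lemma~\ref{lem:Lambda}).

\subsection{Notation}

We write $|I|$ for the Lebesgue measure of $I\subset\mathbb R$, and $a\vee b$, $a\wedge b$ for the maximum and the minimum.
A term $o_\P(a_n)$ tends to $0$ in probability after division by $a_n$, and ``w.h.p.'' means with probability tending to $1$.
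The letter $C$ denotes absolute constants.
We use two classical facts (see \cite{R15}): if $S_m$ consists of $m$ independent uniform points in a rectangle, then
\begin{equation}\label{eq:classical}
 \LIS(S_m)=2\sqrt m+o_\P(\sqrt m)\qquad\text{and}\qquad \E\,\LIS(S_m)\le C\sqrt m .
\end{equation}
The Mecke equation and the differentiation formula for Poisson processes can be found in \cite{LP17}.

\section{Results: the phase diagram}

\subsection{Law of large numbers}
\label{sec:resLLN}

The first step is to identify the limit with the time constant of the Poisson model.

\begin{theorem}\label{th:LLN}
For each $n$, let $\tau_n$ be uniform among the permutations of $[n]$ of type $t^{(n)}$.
If $t_1^{(n)}/\sqrt n\to\alpha\in[0,\infty)$ and $2t_2^{(n)}/n\to p$, then
\[
 \frac{\LIS(\tau_n)}{\sqrt n}\longrightarrow\Lambda(\alpha,p)\qquad\text{in probability.}
\]
\end{theorem}

\begin{cor}\label{cor:LLN}
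Let $\tau_n$ be conjugation-invariant, with random cycle type $t^{(n)}$, and assume that $t_1^{(n)}/\sqrt n$ is tight. Then
\[
 \frac{\LIS(\tau_n)}{\sqrt n}-\Lambda\Big(\frac{t_1^{(n)}}{\sqrt n},\frac{2t_2^{(n)}}{n}\Big)\longrightarrow0\qquad\text{in probability.}
\]
In particular, $\LIS(\tau_n)/\sqrt n\to2$ in probability if $t_1^{(n)}=o_\P(\sqrt n)$.
\end{cor}

The last assertion is \cite[Conjecture~2.5]{D24}.
In the remaining regime $t_1\gg\sqrt n$, the length is asymptotic to $t_1$ by \cite[Corollary~2.4]{D24}.
The proofs, given in Section~\ref{sec:proofLLN}, use a grid decomposition in the manner of \cite{DZ95,D24}.

\subsection{The pinning transition}
\label{sec:resPin}

Two values of $p$ have been studied before, and they behave very differently.
For $p=1$ the threshold is $1$, by \cite{BR01}.
For $p=0$, the set $\Pi$ is a Poisson process with a reinforced diagonal, and finding the threshold is the Poisson version of the \emph{slow bond problem}.
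Basu, Sidoravicius and Sly \cite{BSS14} solved it by proving that
\begin{equation}\label{eq:BSS}
 \Lambda(\alpha,0)>2\qquad\text{for every }\alpha>0 .
\end{equation}
Our main theorem shows that neither behaviour persists for $0<p<1$.

\begin{theorem}\label{th:main}
There is a nondecreasing, right-continuous function $\alpha_c:[0,1]\to[0,1]$ such that
\[
 \Lambda(\alpha,p)=2\ \text{ if }\alpha\le\alpha_c(p),\qquad \Lambda(\alpha,p)>2\ \text{ if }\alpha>\alpha_c(p).
\]
There is an absolute constant $c>0$ such that, for all $p\in[0,1]$,
\begin{equation}\label{eq:main}
 c\,p\ \le\ \alpha_c(p)\ \le\ 1-c\,(1-p).
\end{equation}
Moreover $\alpha_c(1)=1$, and $\alpha_c(p)\to\alpha_c(0)=0$ as $p\to0$.
\end{theorem}

For example, if half of the elements lie in $2$-cycles and nearly all the others in $3$-cycles, then $c\sqrt n/2$ fixed points leave the asymptotics $2\sqrt n$ unchanged.
If the $2$-cycles are replaced by $3$-cycles, the same fixed points increase the constant.
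The result \eqref{eq:BSS} is used only for the statement about $p\to0$.

Here is the mechanism.
Call a location \emph{pivotal} if adding a point there lengthens the longest chain.
Raising $\alpha$ brings a gain proportional to the length of the pivotal part of the diagonal.
No chain contains both $(x,y)$ and $(y,x)$, so raising $p$ brings a loss proportional to the measure of the pairs of mirror locations that are both pivotal.
We prove that the second quantity is at least a constant times the first.

Such a comparison of pivotal events follows the idea of Aizenman and Grimmett \cite{AG91}.
The difficulty here is that a chain may cross the diagonal almost horizontally, and then no modification of bounded cost is available.
We cannot afford even a logarithmic loss, because the constant has to stay uniform as the box grows.
We therefore test the passage times against independent Poisson profiles, which are the equilibria of Hammersley's process \cite{AD95,CG05}.
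A Harnack-type inequality then shows that a nearly horizontal crossing is much less likely than a regular crossing at a later time.

We do not determine $\alpha_c$ exactly, and we do not study fluctuations.
A formal computation at $\alpha=p=0$ gives the value $1/2$ for the ratio of the two pivotal quantities, which suggests the following.

\begin{conj}
The function $\alpha_c$ is continuous and strictly increasing, and $\alpha_c(p)\sim p/2$ as $p\to0$.
\end{conj}

\subsection{Comparison with involutions}
\label{sec:resInv}

The upper bound in \eqref{eq:main} comes from a comparison that holds for all $\alpha$.

\begin{theorem}\label{th:inv}
For every $A>0$ there is $c_A>0$ such that, for all $\alpha\le A$ and $p\in[0,1]$,
\[
 \Lambda(\alpha,p)\ \ge\ \Linv\big(\alpha+c_A(1-p)\big).
\]
Consequently, $\Lambda(\alpha,p)=\Linv(\alpha)$ if and only if $p=1$ or $\alpha\le\alpha_c(p)$.
\end{theorem}

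So the extension of the Baik--Rains formula suggested in \cite[Remark~1]{D24} is valid for all $\alpha$ only when $p=1$.
For large $\alpha$ the dependence on $p$ is explicit.

\begin{prop}\label{prop:large}
For $\alpha\ge1$ and $p\in[0,1]$,
\[
 \alpha+\frac{2-p}{\alpha}-\frac{12}{\alpha^3}\ \le\ \Lambda(\alpha,p)\ \le\ \alpha+\frac{2-p}{\alpha}.
\]
\end{prop}

Section~\ref{sec:proofPin} contains the proofs of Theorems~\ref{th:main} and~\ref{th:inv} and of Proposition~\ref{prop:large}.

\section{Properties of the Poisson model}

Let $S(a,b,d)$ be the random subset of a square $I^2$ made of $a$ uniform points on the diagonal, $b$ uniform points together with their mirror images, and $d$ further uniform points, all sampled independently.
We couple these sets by using initial segments of three fixed sequences of samples.
Since $\LIS$ is monotone and subadditive under unions, \eqref{eq:classical} gives
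\begin{equation}\label{eq:couple}
 \E\big|\LIS(S(a,b,d))-\LIS(S(a',b',d'))\big|\le|a-a'|+C\sqrt{|b-b'|}+C\sqrt{|d-d'|}.
\end{equation}
The set $\Pi\cap(0,T]^2$ has the law of $S(a,b,d)$, where $a,b,d$ are independent Poisson variables of means $\alpha T$, $pT^2/2$ and $(1-p)T^2$.

\begin{lem}\label{lem:Lambda}
As $T\to\infty$, $L_T/T$ converges in $L^1$ to the constant $\Lambda(\alpha,p)\in[2,\infty)$.
The function $\Lambda$ is nondecreasing in $\alpha$, nonincreasing in $p$, and satisfies
\[
 |\Lambda(\alpha,p)-\Lambda(\alpha',p')|\le|\alpha-\alpha'|+C\sqrt{|p-p'|}.
\]
\end{lem}

\begin{proof}
The variables $\LIS(\Pi\cap(u,v]^2)$ are superadditive, and $\Pi$ is stationary and ergodic under shifts along the diagonal.
By \eqref{eq:couple}, $\E L_T\le(\alpha+C)T$.
Kingman's theorem gives the convergence, and \eqref{eq:couple} gives the continuity estimate.
Monotonicity in $\alpha$ is clear.

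For fixed $u$, the squares $((k+1)u,(k+2)u]\times(ku,(k+1)u]$, $k\ge0$, lie below the diagonal, and chains in them can be concatenated.
Letting $u\to\infty$ and using \eqref{eq:classical}, we obtain $\Lambda\ge2$.

Finally, let $L_T(B)$ be the value of $L_T$ after the set $B$ is added to $\Pi$, and let $\bar z$ be the mirror image of $z$.
The differentiation formula gives
\[
 \frac{\partial}{\partial p}\E L_T=\int_{\{z=(x,y):\,0<y<x<T\}}\E\big[L_T(\{z,\bar z\})-L_T(\{z\})-L_T(\{\bar z\})+L_T\big]\,dz .
\]
No chain contains both $z$ and $\bar z$, so $L_T(\{z,\bar z\})=L_T(\{z\})\vee L_T(\{\bar z\})$.
The integrand is therefore nonpositive.
\end{proof}

Applying \eqref{eq:couple} conditionally on the numbers of points gives the following.

\begin{cor}\label{cor:counts}
Let $a,b,d$ be random integers, independent of the samples, with $a=\alpha T+o_\P(T)$, $2b=pT^2+o_\P(T^2)$ and $d=(1-p)T^2+o_\P(T^2)$ as $T\to\infty$.
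Then $\LIS(S(a,b,d))/T\to\Lambda(\alpha,p)$ in probability.
\end{cor}

We also need a bound on the slope of $f$ away from the diagonal.

\begin{lem}\label{lem:slope}
For fixed $x\in(0,1)$, we have $f(T,xT)\vee f(xT,T)\le L_{xT}+(1-x)T+o_\P(T)$.
\end{lem}

\begin{proof}
By symmetry it is enough to treat $f(T,xT)$.
Take a chain in $(0,T]\times(0,xT]$, and let $uT$ be the ordinate of its last point on or above the diagonal, with $u=0$ if there is none.
Up to that point the chain lies in $(0,uT]^2$.
The rest lies in $(uT,T]\times(uT,xT]$, strictly below the diagonal, where $\Pi$ is part of a Poisson process of intensity $1$.
Round $u$ to a fine finite grid, upwards for the first part and downwards for the second.
Lemma~\ref{lem:Lambda} and \eqref{eq:classical} then give, with $\Lambda=\Lambda(\alpha,p)$,
\[
 \frac{f(T,xT)}T\le\max_{0\le u\le x}\Big(\Lambda u+2\sqrt{(1-u)(x-u)}\Big)+o_\P(1).
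\]
The square root term is at most $1+x-2u$.
Since $\Lambda\ge2$, the maximum is at most $\Lambda x+1-x$.
To finish, recall that $L_{xT}=\Lambda xT+o_\P(T)$.
\end{proof}

\section{Proofs of the results on the law of large numbers}
\label{sec:proofLLN}

In this section the hypotheses of Theorem~\ref{th:LLN} are in force, $\Lambda=\Lambda(\alpha,p)$, and $\pts$ is the set of Lemma~\ref{lem:geo}.

\begin{lem}\label{lem:boxes}
Let $I,J\subset[0,1]$ be fixed intervals of positive length.
\begin{enumerate}
\item If their interiors are disjoint, then $\LIS(\pts\cap(I\times J))/\sqrt n\to2\sqrt{|I||J|}\le|I|+|J|$ in probability.
\item W.h.p., $\big|\LIS(\pts\cap I^2)/\sqrt n-\Lambda|I|\big|\le10|I|^{3/2}$.
\end{enumerate}
\end{lem}

\begin{proof}
Each count below is a sum of indicators, and each indicator is independent of all but boundedly many of the others.
By Chebyshev's inequality, such a count is close to its mean.

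For item 1, condition on which $U_i$ lie in $I$ and which lie in $J$.
The points of $\pts\cap(I\times J)$ involve disjoint pairs of variables, so they are independent and uniform (this is \cite[Lemma~3.3]{D24}).
There are $|I||J|n+o_\P(n)$ of them, and \eqref{eq:classical} applies.

For item 2, put $w=|I|$ and condition on the set of $i$ with $U_i\in I$.
Let $a$ be the number of fixed points and $b$ the number of $2$-cycles whose points lie in $I^2$.
A point $Z_i\in I^2$ from a longer cycle is \emph{isolated} if neither $U_{\fs^{-1}(i)}$ nor $U_{\fs^2(i)}$ belongs to $I$.
Let $d$ be the number of isolated points, and $e$ the number of other points of $I^2$ from longer cycles.
With $T=w\sqrt n$, we have
\[
 a=\alpha T+o_\P(T),\quad 2b=pT^2+o_\P(T^2),\quad d+e=(1-p)T^2+o_\P(T^2),\quad e\le2w^3n+o_\P(n).
\]
Under the conditioning, the fixed points, the $2$-cycles and the isolated points form a copy of $S(a,b,d)$.
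By Corollary~\ref{cor:counts}, $\LIS(S(a,b,d+e))=\Lambda T+o_\P(T)$.
By \eqref{eq:classical}, removing $e$ of the independent points lowers this by at most $3w^{3/2}\sqrt n$ w.h.p.

It remains to put back the $e$ non-isolated points.
As in \cite[Lemma~3.1]{D24}, colour the indices in cycles of length at least $3$ with three colours, so that $i$ and $\fs(i)$ always differ.
Points of one colour are independent and uniform in $I^2$.
So the non-isolated points add at most $9w^{3/2}\sqrt n$ w.h.p.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:LLN}]
Fix an integer $m\ge2$, which tends to infinity after $n$.

\paragraph{Lower bound:}
Concatenate chains in the $m$ diagonal squares of side $1/m$.
By Lemma~\ref{lem:boxes}, w.h.p.\ $\LIS(\pts)/\sqrt n\ge\Lambda-10m^{-1/2}$.

\paragraph{Upper bound:}
Divide $[0,1]^2$ into cells of side $m^{-3}$, indexed by pairs $(i,j)\in[m^3]^2$.
Call a cell \emph{near} if $|i-j|\le m$, and \emph{far} otherwise.
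Any chain is covered by an up-right path of $2m^3-1$ cells.
Cut this path into $2m$ segments of at most $m^2$ consecutive cells.

In a given segment, consider the stretch from the first near cell to the last near cell, if there are any.
If it has $k$ cells, it is contained in a diagonal square of the grid with side at most $(k/2+2m)m^{-3}\le2/m$.
By item 2 of Lemma~\ref{lem:boxes}, it carries at most $(\Lambda+15m^{-1/2})(k/2+2m)m^{-3}\sqrt n$ points of the chain.

The rest of the segment consists of far cells, and can be cut into at most $m+2$ runs of at most $m$ consecutive cells.
The bounding box $I\times J$ of a run of $k\le m$ far cells has $|I|+|J|=(k+1)m^{-3}$, and the interiors of $I$ and $J$ are disjoint.
By item 1, the run carries at most $(k+2)m^{-3}\sqrt n\le\Lambda(k/2+1)m^{-3}\sqrt n$ points of the chain.

There are finitely many boxes in the grid, so w.h.p.\ these bounds hold for all of them at once.
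Summing along the path gives
\[
 \frac{\LIS(\pts)}{\sqrt n}\le\big(\Lambda+15m^{-1/2}\big)\,\frac{m^3+4m^2+2m(m+2)}{m^3},
\]
and the right-hand side tends to $\Lambda$ as $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:LLN}]
Fix $A$.
By Theorem~\ref{th:LLN}, the continuity of $\Lambda$ and a subsequence argument, the claimed convergence holds uniformly over deterministic types with $t_1\le A\sqrt n$.
Condition on the type and let $A\to\infty$.
The last assertion follows from $|\Lambda(\alpha,p)-\Lambda(0,p)|\le\alpha$ and from $\Lambda(0,p)=2$, which is part of Theorem~\ref{th:main}.
\end{proof}

\section{Proofs of the results on the pinning transition}
\label{sec:proofPin}

\subsection{Testing against Poisson profiles}

A \emph{profile} is a pair $\varphi=(\varphi_1,\varphi_2)$ of bounded, nondecreasing, right-continuous functions $[0,\infty)\to\mathbb Z$ with a common initial value $\varphi(0)$.
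We test profiles against a pair of Poisson counting processes $(N_1,N_2)$ of rate $\rho$, independent of $\Pi$, chosen according to one of two schemes:
\begin{enumerate}
\item[(I)] $N_1$ and $N_2$ are independent, and $\rho=1$;
\item[(II)] $N_1=N_2$, and $\rho\ge1$.
\end{enumerate}
The symbols $\P'$ and $\E'$ refer to the test processes only.
For a profile $\varphi$, set
\[
 Y_i:=\max_{r\ge0}\big(\varphi_i(r)-N_i(r)\big),\qquad Y:=Y_1\vee Y_2,\qquad R_i:=\{r\ge0:\varphi_i(r)-N_i(r)=Y\}.
\]
Note that $Y_i\ge\varphi(0)$.
The sets $R_i$ play the role of the pivotal locations.

\begin{lem}\label{lem:mecke}
Let $g:[0,\infty)\to\mathbb Z$ be bounded, nondecreasing and right-continuous, and let $N$ be a Poisson process of rate $\rho$.
Let $R$ be the set on which $g-N$ attains its maximum $Y$.
For $y\in\mathbb Z$ and $\ell\in[0,\infty]$,
\[
 \rho\,\E'\big[\,|R\cap[0,\ell]|\,;\,Y=y\big]=\P'(Y=y,\ \sup R\le\ell).
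\]
\end{lem}

\begin{proof}
The step function $g-N$ tends to $-\infty$ and decreases only at atoms of $N$.
Hence $\sup R$ is an atom of $N$.
Add to $N$ an atom at a continuity point $r>0$ of $g-N$.
The new function has maximum $y$, and its set of maximizers has supremum $r$, if and only if the old one satisfies $Y=y$ and $r\in R$.
The identity now follows from the Mecke equation.
\end{proof}

Fix $T>0$, and reveal the points of $\Pi\cap(0,T]^2$ in increasing order of $x\wedge y$.
Let $\F_s$ be generated by the points with $x\wedge y\le s$.
For $s\in[0,T]$, define an $\F_s$-measurable profile $\varphi^s$ by
\[
 \varphi^s_1(r):=f\big((s+r)\wedge T,\,s\big),\qquad \varphi^s_2(r):=f\big(s,\,(s+r)\wedge T\big).
\]
Thus $\varphi^0\equiv0$ and $\varphi^T\equiv L_T$.
Almost surely, the profile evolves by the following rules.
\begin{itemize}
\item \emph{Flow.} If no point is revealed during $(s,s+h]$, then $\varphi_1^{s+h}(r)=\varphi^s_1(h+r)\vee\varphi^s_2(h)$, and symmetrically for $\varphi_2$. Indeed, a chain of revealed points lies in $\{y\le s\}$ or in $\{x\le s\}$, as its last point does.
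\item \emph{Off-diagonal points.} A point $(s+r,s)$ raises $\varphi_1$ on $[r,\infty)$ to at least $\varphi_1(r)+1$. Its mirror image does the same to $\varphi_2$. For $0<r\le T-s$, each of the two appears alone at rate $(1-p)\,dr$, and they appear together at rate $p\,dr$.
\item \emph{Diagonal points.} At rate $\alpha$, both functions are raised to at least $\varphi(0)+1$.
\end{itemize}
For the profile $\varphi^s$, put
\[
 D_s:=\P'\big(Y=\varphi^s(0)\big),\qquad M_s:=\E'\big|R_1\cap R_2\cap[0,T-s]\big|,\qquad B_s:=\P'(T-s\in R_1\cup R_2).
\]
These are $\F_s$-measurable and depend on the scheme.
The first measures how often the diagonal is pivotal, the second counts pivotal mirror pairs, and the third is a boundary term.

\begin{prop}\label{prop:identity}
In scheme (I),
\begin{equation}\label{eq:I}
 \E L_T\le2T+\int_0^T\E\big[\alpha D_s-pM_s\big]\,ds .
\end{equation}
In scheme (II), we have $M_s\le1/\rho$ and
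\begin{equation}\label{eq:II}
 \E L_T=\Big(\rho+\frac1\rho\Big)T+\int_0^T\E\Big[(\alpha-\rho)D_s+(1-p)M_s-\frac{B_s}{\rho}\Big]\,ds .
\end{equation}
If moreover $\rho>1$, then $\int_0^T\E B_s\,ds=o(T)$ as $T\to\infty$.
\end{prop}

\begin{proof}
Let $V(\varphi):=\E'Y$, so that $V(\varphi^0)=0$ and $V(\varphi^T)=L_T$.
We compute the expected rate of growth of $V(\varphi^s)$.

\paragraph{Flow:}
Let a profile $\varphi$ flow for a time $h$.
Test the result against the shifted processes $N_i(h+\cdot)-N_i(h)$, and call the maxima $\tilde Y_1,\tilde Y_2,\tilde Y$.
Then
\[
 \tilde Y=\max_{i,\,r\ge h}\big(\varphi_i(r)-N_i(r)+N_i(h)\big),\qquad\text{so that}\qquad Y\le\tilde Y\le Y+N_1(h)+N_2(h).
\]
Hence $V$ is Lipschitz along the flow.
If $h$ is so small that $\varphi$ has no jump in $(0,h]$, then
\[
 Y=\varphi(0)\vee\big(\tilde Y_1-N_1(h)\big)\vee\big(\tilde Y_2-N_2(h)\big).
\]
The pair $(\tilde Y_1,\tilde Y_2)$ is independent of $(N_1(h),N_2(h))$, and equals $(Y_1,Y_2)$ outside an event of probability $O(h)$.
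In scheme (I), a single atom of $N_1$ in $[0,h]$ gives $\tilde Y-Y=\mathbf 1_{\tilde Y_1>\tilde Y_2}$, and symmetrically for $N_2$.
In scheme (II), a single atom gives $\tilde Y-Y=\mathbf 1_{\tilde Y>\varphi(0)}$.
The right derivative of $V$ along the flow at $\varphi^s$ is therefore
\begin{equation}\label{eq:flow}
 1-\P'(Y_1=Y_2)\quad\text{in scheme (I)},\qquad\qquad\rho\,(1-D_s)\quad\text{in scheme (II)}.
\end{equation}

\paragraph{Jumps:}
A point acting on $\varphi_i$ at $r$ raises $Y$ by $1$ if $r\in R_i$, and leaves it unchanged otherwise.
A mirror pair raises $Y$ by $1$ exactly when $r\in R_1\cup R_2$, and a diagonal point exactly when $Y=\varphi(0)$.
Write $\ell=T-s$ and $W_i=\E'|R_i\cap[0,\ell]|$.
The jumps contribute at rate
\begin{equation}\label{eq:jumps}
 \alpha D_s+W_1+W_2-pM_s .
\end{equation}
By the compensation formula, $\E L_T$ is the integral over $[0,T]$ of the expected sum of \eqref{eq:flow} and \eqref{eq:jumps}.

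In scheme (I), apply Lemma~\ref{lem:mecke} to $\varphi_1$ conditionally on $N_2$, and sum over $y\ge Y_2$.
This gives $W_1\le\P'(Y_1\ge Y_2)$.
With the symmetric bound, $W_1+W_2\le1+\P'(Y_1=Y_2)$, and \eqref{eq:I} follows.

In scheme (II), $R:=R_1\cup R_2$ is the set of maximizers of $g-N_1$, where $g=\varphi^s_1\vee\varphi^s_2$.
Since $g$ is constant on $[\ell,\infty)$, we have $\sup R>\ell$ if and only if $\ell\in R$.
Lemma~\ref{lem:mecke} gives
\[
 M_s\le\E'|R\cap[0,\ell]|=W_1+W_2-M_s=(1-B_s)/\rho ,
\]
and \eqref{eq:II} follows.

Finally, $\ell\in R$ implies $N_1(\ell)\le g(\ell)-g(0)$.
For $s=xT$ with $x\in(0,1)$ fixed, the left side is $\rho(1-x)T+o_\P(T)$.
The right side is at most $(1-x)T+o_\P(T)$ by Lemma~\ref{lem:slope}.
If $\rho>1$, then $\E B_{xT}\to0$, and dominated convergence concludes the proof.
\end{proof}

\subsection{Comparing the two pivotal quantities}

The core of the argument is the following estimate, whose constant does not depend on $T$.

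\begin{prop}\label{prop:key}
For every $A\ge1$ there is $C_A\ge1$ such that, in both schemes, for all $\alpha,\rho\le A$, $p\in[0,1]$ and $T>0$,
\[
 \int_0^T\E D_s\,ds\le C_A\Big(1+\int_0^T\E M_s\,ds\Big).
\]
\end{prop}

We first prove a Harnack-type inequality for a Poisson process staying above a barrier of bounded slope.

\begin{lem}\label{lem:harnack}
Let $N$ be a Poisson process of rate $\rho$, let $\mu\ge\rho$, and put $\theta=\rho/\mu$.
Let $G:[0,\infty)\to\mathbb Z$ be a bounded step function with $G(r)\le\lfloor\mu r\rfloor$ for all $r$.
For $j\in\mathbb Z$, set
\[
 H(j):=\P'\big(N(r)+j\ge G(r)\text{ for all }r\ge0\big).
\]
Then $\theta^jH(j)/(j+1)$ is nonincreasing in $j\ge0$.
In particular, $H(j)\le(2/\theta)^jH(0)$ for $j\ge0$.
\end{lem}

\begin{proof}
If $G\le0$, then $H(j)=1$ for $j\ge0$ and the claim is clear.
We proceed by induction on $\max G$.
The function $\tilde G(r):=G(r+1/\mu)-1$ satisfies the same hypothesis and has a smaller maximum.
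Let $\tilde H$ be associated with $\tilde G$.
By induction, $\tilde H(i)=\theta^{-i}(i+1)\,\eta(i)$ for $i\ge0$, with $\eta$ nonincreasing and nonnegative.

Fix $j\ge0$, and let $\pi_k=e^{-\theta}\theta^k/k!$ be the law of $N(1/\mu)$.
The barrier imposes no constraint on $[0,1/\mu)$.
Using also $\theta\pi_{k-1}=k\pi_k$, we get
\[
 H(j)=\sum_{k\ge0}\pi_k\tilde H(j+k-1),\qquad \theta H(j+1)=\theta\sum_{k\ge0}\pi_k\tilde H(j+k)=\sum_{k\ge0}k\,\pi_k\tilde H(j+k-1).
\]
Let $X$ be Poisson with mean $1$, and put $\kappa=e^{1-\theta}\theta^{1-j}$.
Reading $(j+X)\eta(j+X-1)$ as $0$ when $j+X=0$, we obtain
\[
 H(j)\ge\kappa\,\E\big[(j+X)\,\eta(j+X-1)\big],\qquad \theta H(j+1)=\kappa\,\E\big[X(j+X)\,\eta(j+X-1)\big].
\]
Under the law of $X$ biased by $j+X$, the mean of $X$ is $(j+2)/(j+1)$.
Under that law, $X$ and $\eta(j+X-1)$ have nonpositive covariance, because $\eta$ is nonincreasing.
Hence $\theta H(j+1)\le\frac{j+2}{j+1}H(j)$.
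\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Fix $s$, put $\ell=T-s$, and work conditionally on $\F_s$.
We show that
\begin{equation}\label{eq:pointwise}
 D_s\le C_A\Big(e^{-\ell}+\int_0^{\ell}e^{-u}\,\E[M_{s+u}\mid\F_s]\,du\Big).
\end{equation}
Taking expectations and integrating over $s$ then gives the proposition.

Let $F_i:=\varphi^s_i-\varphi^s(0)$ and $F:=F_1\vee F_2$.
Set $\lambda:=50\rho$ and $\delta:=1/(2\lambda)$.
Let $K\ge0$ be the smallest maximizer of $F(r)-\lambda r$, and put $b:=F(K)$ and $K':=K+\delta$.
Informally, $K$ is the time we must wait for the steep part of the profile to reach the diagonal.
By the choice of $K$,
\[
 b\ge\lambda K\qquad\text{and}\qquad F(K+r)-b\le\lfloor\lambda r\rfloor\quad\text{for all }r\ge0 .
\]
In particular $F(K')=b$.
The functions $G_i(r):=F_i(K'+r)-b$ satisfy $G_i(r)\le\lfloor\lambda r+\tfrac12\rfloor\le\lfloor2\lambda r\rfloor$.
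We compare both sides of \eqref{eq:pointwise} with
\[
 q:=\P'\big(N_1\ge G_1\text{ and }N_2\ge G_2\text{ on }[0,\infty)\big).
\]

\paragraph{Upper bound on $D_s$:}
We have $D_s=\P'(N_1\ge F_1\text{ and }N_2\ge F_2)$.
Lemma~\ref{lem:harnack} applies to $G_1$, $G_2$ and $G_1\vee G_2$ with $\mu=2\lambda$, and then $2/\theta=200$.
Since $b\ge50\rho K$, $\rho\delta=1/100$ and $50\log200>264$,
\[
 z:=\E'\big[200^{\,N_1(K')-b}\big]=e^{199\rho K'}\,200^{-b}\le e^{2-65K}.
\]
In scheme (II), the event $\{N_1\ge F\}$ forces $N_1(K')\ge b$.
Conditioning on $N_1(K')$ and applying the lemma to $G_1\vee G_2$ gives $D_s\le zq$.

In scheme (I), let $H_i$ be the function of Lemma~\ref{lem:harnack} for $G_i$, so that $q=H_1(0)H_2(0)$.
Since $H_i(j)\le H_i(0)$ for $j<0$,
\[
 \P'(N_i\ge F_i)\le\E'\big[H_i(N_i(K')-b)\big]\le(1+z)H_i(0).
\]
For an index $i$ with $F_i(K')=b$, the event forces $N_i(K')\ge b$, and the factor $1+z$ improves to $z$.
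Thus, in both schemes,
\begin{equation}\label{eq:upperD}
 D_s\le z(1+z)\,q\le62\,e^{-65K}q .
\end{equation}
If $K'>\ell$, this already proves \eqref{eq:pointwise}.
From now on assume $K'\le\ell$.

\paragraph{A flat square:}
Move the origin to $(s,s)$.
Let $\hat\Pi$ be the translate of $\Pi\cap(s,T]^2$, which is independent of $\F_s$, and let $\hat f(x,y):=f(s+x,s+y)-f(s,s)$.
Splitting a chain after its last revealed point shows that $\hat f(x,y)$ is the larger of
\begin{equation}\label{eq:entry}
 \max_{0\le x'\le x}\Big(F_1(x')+\LIS\big(\hat\Pi\cap((x',x]\times(0,y])\big)\Big)
\end{equation}
and the symmetric expression involving $F_2$.

Let $\mathcal E$ be the event that $\hat\Pi$ has no point in $(0,K']^2\setminus(0,K]^2$.
Its probability is at least $e^{-(2K'+\alpha)\delta}$.
Put $v:=\hat f(K,K)\ge b$.
Since $F(K')=b$, formula \eqref{eq:entry} shows that $\hat f(K',K')=v$ on $\mathcal E$.
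By monotonicity,
\begin{equation}\label{eq:flat}
 \hat f=v\quad\text{on }[K,K']^2,\quad\text{on the event }\mathcal E .
\end{equation}

\paragraph{Chains that bypass the square:}
For $u\in[0,K']$, define a profile $\psi^u$ by
\[
 \psi^u_1(r):=\max_{K'\le x'\le x}\Big(\big(F_1(x')\vee b\big)+\LIS\big(\hat\Pi\cap((x',x]\times(0,u])\big)\Big),\qquad x=(K'+r)\wedge\ell,
\]
and symmetrically for $\psi_2^u$.
Its initial value is $\psi^u(0)=b$.
It depends only on points outside the symmetric region $(0,K']^2$, so it is independent of $\mathcal E$.
Split the chains in \eqref{eq:entry} and in its symmetric counterpart at abscissa $K'$.
On $\mathcal E$, this gives
\begin{equation}\label{eq:bypass}
 \hat f\big((K'+r)\wedge\ell,\,u\big)\le v-b+\psi_1^u(r)\qquad\text{for all }r\ge0,
\end{equation}
and the same holds on the other side of the diagonal with $\psi^u_2$.

Let $q_u:=\P'(Y=b)$ for the profile $\psi^u$, so that $q_0=q$.
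As $u$ increases, $\psi^u$ changes only by the rule for off-diagonal points.
A point acting on $\psi_i$ at $r$ lowers $q_u$ by $\P'(Y=b,\ r\in R_i)$.
A mirror pair lowers it by at most the sum of these two quantities.
So $q_u$ decreases at expected rate at most
\[
 \sum_{i=1,2}\E'\big[\,|R_i|\,;\,Y=b\big]\le\frac{2}{\rho}\,q_u\le2q_u .
\]
The first inequality comes from Lemma~\ref{lem:mecke}.
In scheme (I) we apply it to each $\psi^u_i$, using $\{Y=b\}=\{Y_1=b\}\cap\{Y_2=b\}$.
In scheme (II) we apply it to $\psi_1^u\vee\psi_2^u$.
It follows that
\begin{equation}\label{eq:survive}
 \E[q_u\mid\F_s]\ge e^{-2u}q .
\end{equation}

\paragraph{Lower bound on $M_{s+u}$:}
Let $u\in[K,K']$, assume $\mathcal E$, and test the profile $\varphi^{s+u}$.
Suppose that $N_1$ and $N_2$ have no atom in $[0,K'-u]$.
Suppose also that, shifted by $K'-u$, they realize the event $\{Y=b\}$ for $\psi^u$.
Together these requirements have $\P'$-probability at least $e^{-2\rho\delta}q_u$.
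When they hold, \eqref{eq:flat} and \eqref{eq:bypass} show that the maximum $Y$ for $\varphi^{s+u}$ equals $f(s,s)+v$, and that $[0,K'-u]\subset R_1\cap R_2$.
Hence
\[
 M_{s+u}\ge\mathbf 1_{\mathcal E}\,(K'-u)\,e^{-2\rho\delta}\,q_u .
\]
We take expectations, using \eqref{eq:survive} and the independence of $\mathcal E$ and $q_u$.
Integrating over $u$ gives
\[
 \int_K^{K'}e^{-u}\,\E[M_{s+u}\mid\F_s]\,du\ \ge\ \frac{\delta^2}2\,e^{-2\rho\delta-(2K'+\alpha)\delta-3K'}\,q .
\]
Since $1/(100A)\le\delta\le1/100$, the right side is at least $e^{-4K}q$ times a positive constant depending only on $A$.
Together with \eqref{eq:upperD}, this proves \eqref{eq:pointwise}.
\end{proof}

\subsection{The critical curve}

\begin{proof}[Proof of Proposition~\ref{prop:large}]
For the upper bound, take $\rho=\alpha$ in \eqref{eq:II}, and use $M_s\le1/\alpha$ and $B_s\ge0$.

For the lower bound, take all the diagonal points.
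Between two consecutive ones at horizontal distance $X$, add one more point whenever the open square between them is not empty.
Given $X$, this has probability $1-e^{-(2-p)X^2/2}$, and $X$ is exponential of rate $\alpha$.
By the law of large numbers and the inequality $1-e^{-x}\ge x-x^2/2$,
\[
 \Lambda(\alpha,p)\ge\alpha+\alpha\,\E\big[1-e^{-(2-p)X^2/2}\big]\ge\alpha+\frac{2-p}{\alpha}-\frac{3(2-p)^2}{\alpha^3}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:main} and~\ref{th:inv}]
Let $c_A:=1/C_{A+1}$, with the constants of Proposition~\ref{prop:key}, and put $c:=c_2\le1$.

\paragraph{Comparison with involutions:}
Let $\alpha\le A$ and $\rho:=\alpha+c_A(1-p)\le A+1$.
If $\rho\le1$, then $\Lambda(\alpha,p)\ge2=\Linv(\rho)$ by Lemma~\ref{lem:Lambda}.
If $\rho>1$, use scheme (II).
Propositions~\ref{prop:identity} and~\ref{prop:key} give
\[
 \E L_T=\Big(\rho+\frac1\rho\Big)T+(1-p)\int_0^T\E[M_s-c_AD_s]\,ds-o(T)\ge\Big(\rho+\frac1\rho\Big)T-1-o(T).
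\]
So $\Lambda(\alpha,p)\ge\Linv(\rho)$ in both cases, which is the inequality of Theorem~\ref{th:inv}.

\paragraph{Absence of pinning:}
Let $\alpha\le cp$, and use scheme (I).
By \eqref{eq:I} and Proposition~\ref{prop:key},
\[
 \E L_T\le2T+\alpha C_3+(\alpha C_3-p)\int_0^T\E M_s\,ds\le2T+1 .
\]
Hence $\Lambda(\alpha,p)=2$.

\paragraph{The threshold:}
Define $\alpha_c(p):=\sup\{\alpha\ge0:\Lambda(\alpha,p)=2\}$.
The previous step gives $\alpha_c(p)\ge cp$.
The first step gives $\Lambda(\alpha,p)>2$ when $1-c(1-p)<\alpha\le2$, so $\alpha_c(p)\le1-c(1-p)$.
By Lemma~\ref{lem:Lambda}, $\Lambda(\alpha,p)=2$ exactly when $\alpha\le\alpha_c(p)$, and $\alpha_c$ is nondecreasing.

If $\alpha>\alpha_c(p)$, continuity gives $\Lambda(\alpha,p')>2$ for all $p'$ close to $p$, and so $\alpha_c(p')<\alpha$.
Together with monotonicity, this shows that $\alpha_c$ is right-continuous.
By \eqref{eq:BSS} we have $\alpha_c(0)=0$, and therefore $\alpha_c(p)\to0$ as $p\to0$.
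The first step and Proposition~\ref{prop:large} give $\Lambda(\alpha,1)=\alpha+1/\alpha$ for $\alpha\ge1$.
Hence $\alpha_c(1)=1$ and $\Lambda(\cdot,1)=\Linv$.

It remains to check the last claim of Theorem~\ref{th:inv} when $p<1$.
If $\alpha\le\alpha_c(p)$, both $\Lambda(\alpha,p)$ and $\Linv(\alpha)$ equal $2$.
If $\alpha_c(p)<\alpha\le1$, then $\Lambda(\alpha,p)>2=\Linv(\alpha)$.
If $\alpha>1$, the strict inequality $\Lambda(\alpha,p)>\Linv(\alpha)$ follows from the first step, since $\Linv$ is strictly increasing on $[1,\infty)$.
\end{proof}

\end{document}
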